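\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\no}{\noindent}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ol}{\overline}
\newcommand{\qed}{\unskip\nobreak\hfill$\square$\par\medskip}
\newcommand{\proof}{\no{\em Proof.\ }}

\begin{document}

\title{A short proof that some separated nets are not biLipschitz equivalent to a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We write down a separated net in the plane and prove, by averaging and
counting over finite sets, that it admits no biLipschitz bijection onto
$\Z^2$. The same averaging lemma gives a continuous function, arbitrarily
close to $1$, which is not the Jacobian of any Lipschitz map.
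\end{abstract}

\section{Introduction}

A set $X\subset\R^2$ is called a {\em separated net} if the distances between
its distinct points are bounded away from zero and the distance to $X$ is a
bounded function on $\R^2$. Gromov \cite{Gromov} asked whether each such set
can be mapped onto $\Z^2$ by a biLipschitz bijection. Burago and Kleiner
\cite{BK}, and independently McMullen \cite{McM}, showed that the answer is no;
see \cite{SS} for a survey of later developments. We give a new proof of their
result:

\begin{theorem}
\label{T1}
Some separated net in $\R^2$ admits no biLipschitz bijection onto $\Z^2$.
\end{theorem}

Both original proofs go through a non-existence theorem for maps with prescribed
Jacobian. Ours does not, but it yields that theorem too:

\begin{theorem}
\label{T2}
Put $I=[0,1]$. For every $c>0$ there is a continuous $\rho:I^2\to[1,1+c]$
such that no Lipschitz map $f:I^2\to\R^2$, and in particular no biLipschitz
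map, satisfies
$$\Jac f:=\det Df=\rho\quad a.e.$$
\end{theorem}

\no{\bf Remarks}

1. The proof of Theorem \ref{T1} occupies Sections 2 and 3 and quotes no outside
result. It uses no limiting map, measure theory or plane topology, and there
is no induction on scales. One net, given by a formula, defeats all
biLipschitz constants.

2. The underlying strategy is due to Burago and Kleiner. They let the density
alternate along thin strips at many scales, and show that a map must either
stretch more at the next scale or take two adjacent squares almost to translates
of each other. Lemma \ref{ML} below is a statement of this kind, as is the geometric
lemma of Dymond, Kalu\v za and Kopeck\'a \cite{DKK}. Starting from a pair of points of
extremal stretch is an idea found in \cite{McM}. Selecting a scale by the
pigeonhole principle and then using convexity of the norm is a familiar device in
quantitative differentiation; see for instance \cite{BJLPS}.

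3. McMullen's argument is worked out in full by Kalu\v za \cite{Kal}. The work
closest to ours is that of Cortez and Navas \cite{CN}, who gave a combinatorial
proof of Theorem \ref{T1} by discretizing \cite{BK}; another finite-scale version
is due to Haynes \cite{Hay}. These two proofs keep the grids of marked points,
the analysis of regular squares and the iteration of \cite{BK}, and they compare
the regions enclosed by two image curves. We replace the analysis of marked
points by a variance identity, and the comparison of regions by
a permutation of the net.

\medskip
Concerning Theorem \ref{T2}, recall that positive H\"older functions are locally
Jacobians of diffeomorphisms, by Dacorogna and Moser \cite{DM}. Obstructions for
maps which need not be injective have been obtained by Tak\'a\v c \cite{Tak} in
the Lipschitz class and by Suragan \cite{Sur} in the critical Sobolev class.
Our contribution to either theorem is only the proof.

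\bigskip
\centerline{\large Overview of the proofs}
\medskip

We color each row of lattice points in the first quadrant in alternating white
and black runs, whose length depends on the row, and add a new point next to
each black one. The lengths are chosen so that, for arbitrarily large $n$,
there are regularly spaced strips of height $n$ in which adjacent $n\times n$
squares contain very different numbers of black points.

Given a Lipschitz map, pick a scale $n$ at which its maximal horizontal stretch
is nearly the same as at the next, much larger, scale. A maximally stretched pair
at the larger scale lies close to one of the strips. Hence, in some square of that
strip, the horizontal increments of the map have a mean which is almost as long
as the longest of them. They are therefore all close to one vector $v$.

{\em Theorem \ref{T1}.} If the map is a biLipschitz bijection onto $\Z^2$, we
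round $v$ to an integer vector and pull the translation by this vector back to
the net. This permutation moves the points of our square approximately into the
adjacent one, where there is not enough room for them.

{\em Theorem \ref{T2}.} By Green's formula the Jacobian of the map has nearly the
same integral over the two squares, so it cannot follow the coloring.

\medskip
In Section 2 we define the net and reduce Theorem \ref{T1} to Lemma \ref{ML}.
That lemma is proved in Section 3, and Theorem \ref{T2} in Section 4.

\section{Reduction of Theorem \ref{T1} to a lemma on Lipschitz maps}

Let $e=(1,0)$. For $k\geq1$ put
$$n_k=4^{k^2},\qquad p_k=4^kn_k,\qquad\text{so that}\quad n_{k+1}=4^{k+1}p_k.$$
The {\em level} $\lambda(y)$ of an integer $y\geq0$ is the least $k\geq 1$ for which
the remainder of $y$ modulo $p_k$ is less than $n_k$; it exists because
$n_k\to\infty$. The set of black points and the net are
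$$A=\{(x,y)\in\Z_{\geq0}^2:\ \lfloor x/n_{\lambda(y)}\rfloor\text{ is odd}\},
\qquad X=\Z^2\cup(A+\tfrac12e).$$
Since $\Z^2\subset X\subset\frac12\Z\times\Z$, the set $X$ is a separated net.

A {\em $k$-square} is a set of the form
$$(in_k,\,jp_k)+\{0,\dots,n_k-1\}^2,\qquad i,j\in\Z_{\geq0}.$$
Two $k$-squares $Q$ and $Q+t$ are {\em adjacent} if $t=\pm n_ke$.

\begin{lemma}
\label{CL}
The numbers of black points in two adjacent $k$-squares differ by at least
$\frac23n_k^2$.
\end{lemma}

\proof
All $n_k$ rows through the two squares have level at most $k$. For $l<k$ the
number $p_l$ divides $n_k$, so the proportion of these rows having level $l$ is
at most $n_l/p_l=4^{-l}$. Thus at least $\frac23n_k$ of them have level $k$.
These rows are entirely black in the square with $i$ odd, and entirely white in
the other. On a row of level $l<k$ the coloring has period $2n_l$, which divides
$n_k$, so such a row contributes equally to both squares.
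\qed

The next lemma makes no reference to the coloring. For $m\geq 1$ let
$B_m=\{0,\dots,n_{2m+1}-1\}^2$.

\begin{lemma}
\label{ML}
For every $L$-Lipschitz map $f:B_m\to\R^2$ there are $k\geq m$, adjacent
$k$-squares $Q,\,Q+t\subset B_m$, and $v\in\R^2$ such that
$$|f(z+t)-f(z)-v|\leq5Lm^{-1/4}n_k\qquad\text{for all }z\in Q.$$
\end{lemma}

\no{\em Proof of Theorem \ref{T1}, assuming Lemma \ref{ML}.}
Suppose that $g:X\to\Z^2$ is a bijection such that $g$ and $g^{-1}$ are
$L$-Lipschitz. Apply Lemma \ref{ML} to $g|_{B_m}$, and write $n=n_k$. Replacing
$(Q,t,v)$ by $(Q+t,-t,-v)$ if necessary, we may assume that $Q$ has more black
points than $Q+t$. Let $Y=X\cap(Q+\{0,\frac12e\})$, and define $Y'$ in the same way from
$Q+t$. By Lemma \ref{CL},
$$\#Y-\#Y'\geq\tfrac23n^2.$$

Choose $u\in\Z^2$ with $|u-v|\leq1$, and consider the permutation
$$T:X\to X,\qquad T(q)=g^{-1}(g(q)+u).$$
If $q\in Y$, then $q\in\{z,z+\frac12e\}$ for some $z\in Q$, and
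$$|T(q)-(z+t)|\leq L\,|g(q)+u-g(z+t)|\leq L\,(L+1+5Lm^{-1/4}n)=:r.$$
So $T(Y)$ lies within distance $r$ of $Q+t$. The points of $X\setminus Y'$ within
this distance of $Q+t$ belong to $\frac12\Z\times\Z$ and lie in a frame of width $r$
around that square; there are at most $2(n+2r)^2-2n^2=8r(n+r)$ of them. As $T$ is
injective, we get
$$\tfrac23n^2\leq8r(n+r).$$
But $n\geq n_m$, so $r/n\to0$ as $m\to\infty$. For large $m$ this is a contradiction.
\qed

\section{Finding two squares whose images are almost translates}

\no{\em Proof of Lemma \ref{ML}.}
For $m\leq k\leq2m$ let
$$d_k=\max\left\{\frac{|f(z+n_ke)-f(z)|}{n_k}:\ z,\,z+n_ke\in B_m\right\}.$$
These $m+1$ numbers lie in $[0,L]$, so we can fix $k$ with $m\leq k<2m$ and
$$d_{k+1}\geq d_k-L/m.$$
Write $n=n_k$, $t=ne$ and $N=n_{k+1}/n$.

\medskip
\no{\em Claim.} There are adjacent $k$-squares $Q,\,Q+t\subset B_m$ such that the
mean $v$ of $w(z):=f(z+t)-f(z)$ over $z\in Q$ satisfies $|v|\geq n(d_k-2L/m)$.

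\medskip
\proof
Partition $B_m$ into blocks of $n$ columns and $p_k$ rows. Each block has diameter
at most $2p_k$ and has a $k$-square at its bottom. Let $z_0,\,z_0+Nt\in B_m$ be a
pair realizing $d_{k+1}$, and let $Q_0$ be the $k$-square in the block of $z_0$.
The $k$-squares $Q_i=Q_0+it$, $0\leq i\leq N$, lie in $B_m$, and $Q_N$ is in the
block of $z_0+Nt$. Let $b_i$ be the mean of $f$ over $Q_i$. Then $b_0$ and $b_N$
are within $2Lp_k$ of $f(z_0)$ and $f(z_0+Nt)$ respectively, so
$$|b_N-b_0|\geq n_{k+1}d_{k+1}-4Lp_k=Nn\,(d_{k+1}-4^{-k}L)\geq Nn\,(d_k-2L/m).$$
Hence $|b_{i+1}-b_i|\geq n(d_k-2L/m)$ for some $i<N$. Take $Q=Q_i$; then
$v=b_{i+1}-b_i$.
\qed

\no{\em Proof of Lemma \ref{ML} concluded.}
On $Q$ we have $|w|\leq nd_k\leq Ln$, and therefore $|v|\leq nd_k$ as well. Put
$\delta=m^{-1/4}$. The variance identity and the Claim give
\begin{align*}
\frac1{n^2}\sum_{z\in Q}|w(z)-v|^2&=\frac1{n^2}\sum_{z\in Q}|w(z)|^2-|v|^2\\
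&\leq(nd_k-|v|)(nd_k+|v|)\leq\frac{4L^2n^2}{m}=4L^2\delta^4n^2.
\end{align*}
Any $z\in Q$ belongs to a subsquare of $Q$ with $\lceil\delta n\rceil$ points on a
side. This subsquare has at least $\delta^2n^2$ points, so by the last estimate
it contains a point $z'$ with $|w(z')-v|\leq2L\delta n$. Since
$|z-z'|\leq\sqrt2\,\delta n$ and $w$ is $2L$-Lipschitz,
$$|w(z)-v|\leq(2+2\sqrt2)L\delta n\leq5L\delta n.$$
This proves Lemma \ref{ML}, and with it Theorem \ref{T1}.
\qed

\section{From the coloring to a continuous non-Jacobian}

The counting in Section 2 is now replaced by the following standard estimate.

\begin{lemma}
\label{GL}
If $S\subset\R^2$ is a closed square of side $n$ and $F,G:S\to\R^2$ are
$L$-Lipschitz, then
$$\left|\int_S\Jac G-\int_S\Jac F\right|\leq8Ln\,\sup_S|G-F|.$$
\end{lemma}

\proof
For smooth maps, Green's formula and an integration by parts along $\partial S$ give
\begin{align*}
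\int_S(\Jac G-\Jac F)&=\oint_{\partial S}(G_1\,dG_2-F_1\,dF_2)\\
&=\oint_{\partial S}\big((G_1-F_1)\,dG_2-(G_2-F_2)\,dF_1\big),
\end{align*}
and the estimate follows. In general, extend $F$ and $G$ to $\R^2$ by composing with
the nearest point projection onto $S$, and mollify. The mollified maps are
$L$-Lipschitz and converge uniformly, and their Jacobians converge boundedly
almost everywhere.
\qed

\no{\em Proof of Theorem \ref{T2}.}
For $E\subset\Z^2$ write $\ol E=E+[0,1]^2$. Let
$\sigma(x,y)=\sin^2(\pi x)\sin^2(\pi y)$ on $\ol A$, and $\sigma=0$ elsewhere. Then
$\sigma:\R^2\to[0,1]$ is continuous, vanishes on the lines of the integer grid,
and satisfies $\int_{\ol E}\sigma=\frac14\#(A\cap E)$ for finite $E$.

Choose disjoint squares $S_m=\alpha_m(\ol{B_m})\subset I^2$, $m\geq1$, where
$\alpha_m(z)=a_m+s_mz$ with $s_m>0$, and set
$$\rho=1+cm^{-1/8}\,\sigma\circ\alpha_m^{-1}\ \text{ on }S_m,\qquad
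\rho=1\ \text{ off }\textstyle\bigcup_m S_m.$$
(Gluing rescaled patterns of decreasing amplitude is the device used in \cite{BK}.)
The function $\rho$ takes values in $[1,1+c]$. It is continuous, because $\rho=1$
on each $\partial S_m$ and the amplitudes tend to zero.

Suppose that $f:I^2\to\R^2$ is $L$-Lipschitz with $\Jac f=\rho$ a.e. The map
$F=s_m^{-1}f\circ\alpha_m$ is $L$-Lipschitz on $\ol{B_m}$, and
$\Jac F=1+cm^{-1/8}\sigma$ a.e. Apply Lemma \ref{ML} to $F|_{B_m}$, write $n=n_k$, and
define $G(z)=F(z+t)-v$ for $z\in\ol Q$. Every point of $\ol Q$ is within $\sqrt2$
of $Q$, and $n\geq m^{1/4}$, so
$$\sup_{\ol Q}|G-F|\leq5Lm^{-1/4}n+2\sqrt2L\leq8Lm^{-1/4}n.$$
Lemmas \ref{CL} and \ref{GL} now give
$$\frac c6\,m^{-1/8}n^2\leq
\left|\int_{\ol Q+t}\Jac F-\int_{\ol Q}\Jac F\right|
=\left|\int_{\ol Q}(\Jac G-\Jac F)\right|\leq64L^2m^{-1/4}n^2,$$
which is false for large $m$.
\qed

\no{\bf Remark.} The same proofs apply in $\R^d$ for every $d\geq2$, with constants
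depending on $d$. One uses the black set $A\times\Z_{\geq0}^{d-2}$, and cubes of side $n_k$
with corners in $n_k\Z\times p_k\Z\times n_k\Z^{d-2}$. In Section 3 one takes
$\delta=m^{-1/(d+2)}$. In Lemma \ref{GL}, Stokes' formula, applied to one component
at a time, gives the factor $C_d(Ln)^{d-1}$ in place of $8Ln$, and the amplitude on
$S_m$ is taken to be $c\sqrt\delta$.

\end{document}
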